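\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremM}{Theorem}
\newtheorem{corollaryM}[theoremM]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}

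\begin{document}
\title{Poisson structures that do not deform to their local model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes and M\u{a}rcu\c{t} asked whether a Poisson structure can be deformed to its first order local model around a Poisson submanifold without changing its first order jet. We show that it cannot, even for a compact hypersurface whose jet integrates to a compact groupoid. In that setting the space of Poisson germs with a given jet is universal: it has arbitrary finite complexes as retracts, and the question is undecidable. We also give a positive answer under a cohomological condition on the fibers of the groupoid.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Poisson structure is joined to its linear part at a zero by rescaling. Vorobjev proved that the same holds around any embedded symplectic leaf: there is a smooth path of Poisson structures, all with the same first order jet along the leaf, from the given structure to its local model \cite{Vor01,Vor05}. No hypothesis on the leaf is needed, so the path exists even when the structure is not linearizable, as in the examples of \cite{DaWa}. This path turns linearization into a deformation problem, and it is the starting point of the geometric proof of the normal form theorem around leaves \cite{CrMa12}.

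Fernandes and M\u{a}rcu\c{t} \cite{FM} built a local model around every Poisson submanifold whose first order jet is \emph{partially split}. They left open whether the path survives in this generality.

\begin{question}[{\cite[Remark 8.6]{FM}}]
Let $\pi$ have a partially split first order jet along a Poisson submanifold $S$. Is there a smooth path of Poisson structures around $S$, with constant first order jet, from $\pi$ to a local model?
\end{question}

They observed that the answer is yes for leaves, for products, for linearizable structures, and whenever the cotangent algebroid retracts onto $T^*_SM$. In this paper we show that in general the answer is no, and we measure how badly it fails.

We first fix some notation. Let $S\subset M$ be a compact submanifold with vanishing ideal $I_S$. The first order jet $J^1_S\pi$ of a Poisson structure tangent to $S$ is its class modulo $I_S^2$. It determines the Lie algebroid $T^*_SM$. For such a jet $\tau$, set
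\[ \Pi(\tau):=\{\text{germs along $S$ of Poisson structures $\pi$ with } J^1_S\pi=\tau\}. \]
We give $\Pi(\tau)$ the topology of uniform convergence of all derivatives at points of $S$. A \emph{smooth path} in $\Pi(\tau)$ is a smooth family defined on one neighborhood of $S$; it is continuous for this topology. A germ is \emph{linearizable} if a Poisson diffeomorphism fixing $S$ identifies it with a local model. Groupoids are assumed Hausdorff and target connected, and cohomology is real.

We say that $\tau$ is \textbf{of compact type} if $T^*_SM$ is integrable by a compact groupoid. Such jets are partially split. If, moreover, the target fibers have $H^2=0$, then every element of $\Pi(\tau)$ is linearizable \cite[Theorem 8.7]{FM}. Our first result shows that without this last hypothesis even the deformation may not exist.

\begin{theoremM}[Non-deformability]\label{thm:one}
There is a regular Poisson manifold $(M,\pi)$ with a compact connected Poisson hypersurface $S$ such that $\tau=J^1_S\pi$ is of compact type, and no continuous path in $\Pi(\tau)$ joins $\pi$ to a linearizable structure.
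\end{theoremM}

The local model in this example is very simple. It is a product $X\times U$, where $X$ is a closed manifold and $U\subset\R^2$ is a disk, with symplectic leaves
\[ (X\times\{u\},\ \omega+u_1\eta_1+u_2\eta_2), \]
and $S$ is the union of the leaves over the unit circle.

Theorem \ref{thm:one} is a special case of the following result. Call a polynomial \emph{even} if all its monomials have even degree. Given even polynomials
\[ P_1,\dots,P_r\in\Z[y_0,\dots,y_d,y_0',\dots,y_d'], \]
consider the space of periodic solutions, with the $C^\infty$-topology,
\[ \Sol(P):=\{y\in C^\infty(S^1,\R^{d+1}) : y_0\cdot P_l(y,y')=0,\ l=1,\dots,r\}. \]
The factor $y_0$ ensures that $0$ is a solution; it will account for the local model.

\begin{theoremM}[Universality]\label{thm:two}
For any even polynomials $P_1,\dots,P_r$ there are a jet $\tau$ of compact type along a compact connected hypersurface, and continuous maps
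\[ \Phi:\Pi(\tau)\to\Sol(P),\qquad \Sigma:\Sol(P)\to\Pi(\tau),\qquad \Phi\circ\Sigma=\id, \]
with the following properties.
\begin{enumerate}[(i)]
\item Every germ in $\Pi(\tau)$ is regular, and $\Phi$ vanishes on the linearizable ones.
\item $\Sigma$ takes smooth paths to smooth paths, and a smooth path joins $\Sigma(0)$ to the local model.
\end{enumerate}
\end{theoremM}

Suitable choices of equations give the following (see Section \ref{sec:examples}).

\begin{corollaryM}\label{cor:three}
The following hold for jets of compact type along compact hypersurfaces.
\begin{enumerate}[(i)]
\item $\Pi(\tau)$ can have infinitely many connected components.
\item Every finite simplicial complex is a retract of an open and closed subset of some $\Pi(\tau)$ which contains no linearizable germ.
\item To every integer polynomial $A$ one can associate a Poisson germ $\pi_A$ for which the Question has a positive answer if and only if $A$ has an integer zero. Hence no algorithm answers the Question for the germs $\pi_A$.
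\end{enumerate}
\end{corollaryM}

Since $\Pi(\tau)$ can be disconnected, no other definition of first order local model would restore Vorobjev's path. Our examples use the fundamental group of the leaves in an essential way. In the opposite direction we prove the following.

\begin{theoremM}[Deformability]\label{thm:four}
Let $S$ be a connected Poisson submanifold of $(M,\pi)$, and let $\G_S$ be a compact groupoid integrating $T^*_SM$. Assume that some target fiber $L$ has $H^1(L)=0$, and that the source map induces a surjection $H^2(S)\to H^2(L)$. Then a smooth path in $\Pi(J^1_S\pi)$ joins $\pi$ to a linearizable structure.
\end{theoremM}

These results settle the Question, but they do not classify the jets for which the answer is always yes. In particular, we do not know whether the surjectivity assumption in Theorem \ref{thm:four} can be removed.

The proof of Theorem \ref{thm:two} rests on two invariants of a regular Poisson structure: the holonomy of its leaves, and the symplectic areas of 2-cycles in them. Relations among the cycles become linear equations linking the two. The variation of such areas is familiar from the integrability problem \cite{CrFe04}, and obstructed deformations of symplectic foliations were studied in \cite{GTZ}. Encoding equations one operation at a time is the standard scheme of universality theorems \cite{Mnev,KaMi,Vakil}. The specific difficulty here is that the first order jet is frozen and the local model is always a solution, so one must prevent the higher order terms from being scaled away. The curvature of the circle does this (see Remark \ref{rem:curvature}). Theorem \ref{thm:four} is deduced from M\u{a}rcu\c{t}'s rigidity theorem \cite{Mar14}, applied on a larger manifold, in the spirit of \cite{Mar14b}.

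\medskip
\noindent\textbf{Organization of the paper.}
In Section \ref{sec:holonomy} we introduce holonomy equations and realize each system of them by a jet of compact type. In Section \ref{sec:ode} we write differential equations as holonomy equations. Section \ref{sec:examples} contains the proofs of Theorems \ref{thm:one} and \ref{thm:two} and of Corollary \ref{cor:three}. Section \ref{sec:positive}, which is independent of the others, proves Theorem \ref{thm:four}.

\section{Holonomy equations and first order jets}\label{sec:holonomy}

In this section we associate a first order jet to a system of linear equations whose unknowns are germs of diffeomorphisms. We show that every solution gives a Poisson structure with this jet, and that every such Poisson structure gives a solution.

\subsection{Holonomy equations}

Let $u=(u_1,u_2)$ be the coordinates on $\R^2$, let $Q$ be the unit circle, let $\theta$ be the angle, and set $w:=|u|-1$. Denote by $\OO$ the ring of germs along $Q$ of smooth functions, and by $I=w\OO$ the vanishing ideal of $Q$. The set
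\[ \D:=\{\id+V : V=(V_1,V_2),\ V_1,V_2\in I^2\} \]
is the group of germs of diffeomorphisms which agree with the identity to first order along $Q$. It is closed under convex combinations. Modulo $I^3$, composition is addition of the $V$'s, so conjugation in $\D$ does not change an element modulo $I^3$.

\begin{definition}
A \textbf{system of holonomy equations} consists of a finitely generated free group $F$ and finitely many elements of the free module $\Z[F]a_1\oplus\Z[F]a_2$, with coefficients in the augmentation ideal. We denote by $N$ the quotient by the submodule they generate.

A homomorphism $\rho:F\to\D$ makes $\OO$ into a $\Z[F]$-module, by $\gamma\cdot G:=G\circ\rho(\gamma)^{-1}$. We call $\rho$ a \textbf{solution} if there is a module map
\[ \varphi_\rho:N\to\OO,\qquad \varphi_\rho(a_1)=u_1,\quad \varphi_\rho(a_2)=u_2. \]
\end{definition}

The augmentation induces an $F$-invariant map $\varepsilon:N\to\Z^2$. The trivial homomorphism is a solution, and every solution satisfies
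\begin{equation}\label{eq:phi:first}
\varphi_\rho(m)\equiv\langle\varepsilon(m),u\rangle \mod I^2,\qquad m\in N.
\end{equation}
We fix a system for the rest of the section.

\subsection{The leaf}

Forms with values in $N\otimes\R$ are understood to take values, locally, in a finite dimensional subspace.

\begin{proposition}\label{prop:leaf}
There are a closed connected symplectic manifold $(X,\omega)$ and a surjection $\pi_1(X)\to F$, with associated covering $\widehat X$ and universal covering $\widetilde X$, together with the following data.
\begin{enumerate}[(a)]
\item A $\Z[F]$-linear map $\kappa:N\to H_2(\widehat X;\Z)$, on whose image $\omega$ has zero periods.
\item Spheres $e_1,e_2:S^2\to\widetilde X$, and a subgroup $H\subset\pi_1(X)$ which fixes their homology classes and normally generates the kernel of $\pi_1(X)\to F$.
\item A closed 2-form $\Theta$ on $\widehat X$ with values in $N\otimes\R$, such that
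\[ \gamma^*\Theta=\gamma\cdot\Theta\quad(\gamma\in F),\qquad \int_{\kappa(m)}\Theta=m,\qquad \int_{e_j}\Theta=a_j. \]
\end{enumerate}
Moreover, $\varepsilon(\Theta)=(\eta_1,\eta_2)$ is a pair of closed forms on $X$ with integral periods, and $\omega+u_1\eta_1+u_2\eta_2$ is symplectic for $|u|<2$.
\end{proposition}

\begin{proof}
Write each equation as $\sum_i n_i\gamma_ia_{j_i}$, with $n_i\in\Z$ and $\gamma_i\in F$. Let $\Lambda$ be the quotient of the free product $F*\langle a_1,a_2\rangle$ by the corresponding relators $\prod_i\gamma_ia_{j_i}^{n_i}\gamma_i^{-1}$. There is an obvious homomorphism $\Lambda\to N\rtimes F$. Its first component is a cocycle $c:\Lambda\to N$, which identifies the abelianization of $\ker(\Lambda\to F)$ with $N$.

By Gompf's theorem \cite{Gompf}, every finitely presented group is the fundamental group of a closed symplectic 4-manifold. Choose such a manifold $W$ for $\Lambda$, and let $\widehat W$ be its $F$-covering, so that $H_1(\widehat W;\Z)=N$. On the universal covering of $W$ choose a compactly supported function $\chi$ whose translates sum to $1$, and set
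\[ \psi(x):=\sum_{\gamma\in\Lambda}\chi(\gamma^{-1}x)\,c(\gamma)\in N\otimes\R. \]
Then $\psi(\gamma x)=\gamma\cdot\psi(x)+c(\gamma)$. So $\dd\psi$ descends to a closed equivariant 1-form $\alpha$ on $\widehat W$, with $\int_m\alpha=m$ for all $m\in N$.

Let $H\subset\Lambda\times\Z^2=\pi_1(W\times\T^2)$ be generated by $a_1$, $a_2$ and $\Z^2$. It normally generates the kernel of the projection to $F$. Choose a Riemann surface $C$ of genus 4 and a smooth map $k:C\to W\times\T^2$ with $k_*\pi_1(C)=H$. Choose also holomorphic embeddings $\iota_1,\iota_2:C\to\CP^3$ with disjoint images. Give
\[ X_0:=W\times\T^2\times\CP^3 \]
the product symplectic form, using a large multiple of the Fubini--Study form on the last factor. Then the maps $(k,\iota_j)$ embed $C$ as two disjoint symplectic surfaces.

Let $(X,\omega)$ be a symplectic blow-up of $X_0$ along these surfaces \cite{McDuff}. The blow-down map induces an isomorphism on fundamental groups, and it is symplectic outside a small neighborhood of the exceptional divisors $E_1$ and $E_2$. So for a suitable $z\in\CP^3$ we have a symplectic submanifold $W\times\T^2\times\{z\}\subset X$, covered by $\widehat W\times\T^2\subset\widehat X$. Let $\kappa(m)$ be the product of $m\in H_1(\widehat W;\Z)$ with the first circle of $\T^2$. This gives (a).

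Each $E_j$ is a $\CP^4$-bundle over $C$. Hence its preimage in $\widetilde X$ has a connected component with stabilizer $H$, which is a $\CP^4$-bundle over a connected surface. Let $e_j$ be a complex line in one of its fibers. All such lines are homologous, which gives (b).

The image of this component in $\widehat X$ is a copy $\widehat E_j$ of $E_j$. Let $\beta_j$ be minus a Thom form of $\widehat E_j$, supported in a thin tubular neighborhood, so that $\int_{e_j}\beta_j=1$. Let $q:\widehat X\to\widehat W\times\T^2$ be induced by the blow-down, and let $\vartheta\in\R/\Z$ be the first coordinate on $\T^2$. Define
\[ \Theta:=q^*(\alpha\wedge\dd\vartheta)+\sum_{j=1,2}\ \sum_{\gamma\in F}(\gamma a_j)\,(\gamma^{-1})^*\beta_j. \]
The sum is locally finite, and $\Theta$ is closed and equivariant. The first term vanishes on $e_j$, because $q$ is constant there. The second term vanishes on $\widehat W\times\T^2$. This gives (c). Both terms of $\varepsilon(\Theta)$ have integral periods. The last assertion holds after multiplying $\omega$ by a large constant.
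\end{proof}

\subsection{The first order jet}

Let $U:=\{|u|<2\}$, and set
\[ M:=X\times U,\qquad S:=X\times Q. \]
Let $\pi_0$ be the Poisson structure on $M$ with leaves $(X\times\{u\},\omega+u_1\eta_1+u_2\eta_2)$, and let $\tau:=J^1_S\pi_0$.

\begin{lemma}\label{lem:compact}
The jet $\tau$ is of compact type, and $\pi_0$ is linearizable around $S$.
\end{lemma}

\begin{proof}
Up to sign, $(\eta_1,\eta_2)$ is the curvature of a connection on a principal $\T^2$-bundle $\PP\to X$, and $\pi_0$ is the coupling structure of this connection. It is integrated by the product of the gauge groupoid $(\PP\times\PP)/\T^2$ with the unit groupoid of $U$ \cite[Section 1.2]{Mar14}. The restriction of this groupoid to $S$ is compact. Also, $T^*M$ is the product of $T\PP/\T^2$ with the zero algebroid of $U$, so it is linearizable around $S$ as a Lie algebroid. By \cite[Theorem 8.2]{FM}, this is equivalent to linearizability of $\pi_0$.
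\end{proof}

We therefore refer to $\pi_0$ as the local model of $\tau$.

\subsection{From solutions to Poisson structures}

\begin{proposition}\label{prop:realize}
Every solution $\rho$ determines a germ $\pi_\rho\in\Pi(\tau)$. The trivial solution gives $\pi_0$, and smooth paths of solutions give smooth paths. The germ $\pi_\rho$ depends continuously on the Taylor series of $\rho$ along $Q$.
\end{proposition}

\begin{proof}
We work with germs along $\widehat X\times Q$. Over a compact subset of $\widehat X$ the formulas below involve finitely many elements of $F$ and $N$, so they are defined on a product neighborhood.

The form $\Omega:=\omega+\varphi_\rho(\Theta)$ is a family of closed 2-forms on $\widehat X$, parametrized by $u$ near $Q$. By \eqref{eq:phi:first},
\begin{equation}\label{eq:Omega}
\Omega\equiv\omega+u_1\eta_1+u_2\eta_2\mod I^2.
\end{equation}
So $\Omega$ is non-degenerate, and defines a Poisson germ $\widehat\pi$ tangent to the slices $\widehat X\times\{u\}$. Since $\gamma^*\Omega=\gamma\cdot\Omega$, this germ is invariant under the action
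\[ \gamma(x,u):=(\gamma x,\rho(\gamma)u). \]

Fix a compactly supported function $\chi\geq0$ on $\widehat X$ whose translates sum to $1$, and set
\[ \Psi_x:=\sum_{\gamma\in F}\chi(\gamma^{-1}x)\,\rho(\gamma)^{-1}\in\D. \]
Then $\Psi_{\gamma x}=\Psi_x\circ\rho(\gamma)^{-1}$. So the local diffeomorphism $(x,u)\mapsto([x],\Psi_x(u))$ is invariant under the action, and $\widehat\pi$ descends along it to a Poisson germ $\pi_\rho$ along $S$. Both $\Psi_x-\id$ and its derivatives in $x$ lie in $I^2$, and $\widehat\pi$ is tangent to the $x$-directions. Together with \eqref{eq:Omega}, this gives $J^1_S\pi_\rho=\tau$. The remaining claims are clear from the formulas.
\end{proof}

\subsection{From Poisson structures to solutions}

Let $\pi\in\Pi(\tau)$. Near $S$ it is non-degenerate on covectors pulled back from $X$. Their image under $\pi^\sharp$ is the horizontal distribution of an Ehresmann connection $\Gamma$ for the projection to $X$. Then $\pi$ is the sum of a vertical bivector $B$ and a non-degenerate horizontal bivector. The inverse of the latter is a 2-form $\FF$ on $X$ with values in functions on the fibers.

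By \cite[Theorem 2.1]{Vor01}, the Jacobi identity says that $B$ is Poisson, that parallel transport preserves $B$, that $\FF$ is covariantly closed, and that
\begin{equation}\label{eq:curv}
\mathrm{Curv}_\Gamma(v_1,v_2)=\pm B^\sharp\dd\big(\FF(v_1,v_2)\big).
\end{equation}
The sign depends on conventions and will play no role. Since $J^1_S\pi=J^1_S\pi_0$, modulo $I^2$ the connection is trivial, $B$ vanishes, and $\FF$ equals $\omega+u_1\eta_1+u_2\eta_2$. In particular, all parallel transports belong to $\D$.

\begin{lemma}\label{lem:regular}
We have $B=0$ near $S$. So $\Gamma$ is flat and $\pi$ is regular.
\end{lemma}

\begin{proof}
Represent the projection of $e_1$ by a smooth map $c:[0,1]^2\to X$ sending the boundary to a point $x$. Let $T_{s,t}\in\D$ be the parallel transport along $c(s,\cdot)|_{[0,t]}$, so that $T_{0,1}=T_{1,1}=\id$. The variation of holonomy is given by the usual formula
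\[ (\dd T_{s,1})^{-1}\,\partial_sT_{s,1}=\pm\int_0^1T_{s,t}^*\,\mathrm{Curv}_\Gamma(\partial_sc,\partial_tc)\,\dd t. \]
Parallel transport preserves $B$. So by \eqref{eq:curv} the right-hand side is $\pm B_x^\sharp\dd h_s$, where
\[ h_s:=\int_0^1\FF(\partial_sc,\partial_tc)\circ T_{s,t}\,\dd t. \]
The periods of $(\eta_1,\eta_2)$ on $e_1$ are $\varepsilon(a_1)=(1,0)$. Hence
\begin{equation}\label{eq:average}
\int_0^1h_s\,\dd s\equiv\mathrm{const}+u_1\mod I^2.
\end{equation}

Write $B_x=b\,\partial_{u_1}\wedge\partial_{u_2}$, with $b\in I^2$. For $u$ near $Q$, the curve $u(s):=T_{s,1}^{-1}(u)$ is a loop based at $u$, and $u(s)-u=O(w^2)$, where $w=w(u)$. It solves
\[ \dot u(s)=b(u(s))\,Y_s(u(s)), \]
where $Y_s$ is, up to a fixed sign, the Hamiltonian vector field of $h_s$ for $\partial_{u_1}\wedge\partial_{u_2}$. Along this curve we have $\dot b=b\cdot\dd b(Y_s)$ and $\dd b=O(w)$. Therefore $b(u(s))=b(u)(1+O(w))$. Integrating and using \eqref{eq:average}, we find
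\[ 0=u(1)-u(0)=b(u)\big(\pm(0,1)+O(w)\big). \]
So $b=0$ near $Q$. As $X$ is compact and connected, parallel transport gives $B=0$ on a neighborhood of $S$.
\end{proof}

\begin{proposition}\label{prop:extract}
Every $\pi\in\Pi(\tau)$ determines a solution $\rho_\pi$, such that
\begin{enumerate}[(i)]
\item $\rho_{\pi_\rho}=\rho$ for every solution $\rho$;
\item $\rho_\pi$ is trivial if $\pi$ is linearizable;
\item for each $\gamma\in F$, the class of $\rho_\pi(\gamma)$ modulo $I^3$ depends continuously on $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x_0\in\widetilde X$. By Lemma \ref{lem:regular}, parallel transport from $x_0$ to $x\in\widetilde X$ is a well-defined element $T_x\in\D$. The holonomy $\rho':\pi_1(X)\to\D$ is given by $T_{\gamma x}=T_x\circ\rho'(\gamma)^{-1}$. Pull $\pi$ back along $(x,u)\mapsto([x],T_x(u))$. The result is tangent to the slices $\widetilde X\times\{u\}$, so it is given by a family $\Omega$ of closed 2-forms on $\widetilde X$. This family satisfies \eqref{eq:Omega}, and $\gamma^*\Omega=\Omega\circ\rho'(\gamma)^{-1}$. Thus integration of $\Omega$ is an equivariant map $H_2(\widetilde X;\Z)\to\OO$.

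By \eqref{eq:Omega} and Proposition \ref{prop:leaf}(c),
\[ \int_{e_j}\Omega\equiv\mathrm{const}+u_j\mod I^2,\qquad j=1,2. \]
These two functions are coordinates near $Q$. By Proposition \ref{prop:leaf}(b) they are invariant under $\rho'(H)$. So $\rho'$ is trivial on $H$, and it factors through $F$. It follows that $T$ and $\Omega$ descend to $\widehat X$, and we obtain an equivariant map
\[ \varphi:N\to\OO,\qquad \varphi(m):=\int_{\kappa(m)}\Omega. \]
By parts (a) and (c) of the same proposition, $\varphi(a_j)\equiv u_j$ modulo $I^2$. So $g:=(\varphi(a_1),\varphi(a_2))$ belongs to $\D$. Set
\[ \rho_\pi(\gamma):=g\circ\rho'(\gamma)\circ g^{-1}. \]
The map $m\mapsto\varphi(m)\circ g^{-1}$ is equivariant for $\rho_\pi$ and sends $a_j$ to $u_j$. Hence $\rho_\pi$ is a solution.

For $\pi=\pi_\rho$ we have $T_x=\Psi_x\circ\Psi_{x_0}^{-1}$ and $g=\Psi_{x_0}^{-1}$, which gives (i). If $\pi$ is linearizable, it is isomorphic to $\pi_0$ by a diffeomorphism fixing $S$. Then the leaves contained in $S$ have trivial holonomy, which gives (ii). Finally, $\rho_\pi(\gamma)\equiv\rho'(\gamma)$ modulo $I^3$. The second order term of $\rho'(\gamma)$ is, up to sign, the integral of the second order term of $\Gamma$ along a loop. This gives (iii).
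\end{proof}

\section{Differential equations as holonomy equations}\label{sec:ode}

We now show that holonomy equations can impose prescribed differential equations on the second order terms of a solution. No Poisson geometry is involved in this section.

\subsection{Expressions and their leading terms}

For $V=(V_1,V_2)$ with entries in $I^2$, and $G\in I^2$, define
\[ V*G:=G\circ(\id+V)-G. \]
If $G$ is a pair of functions, this is applied to each entry. An \textbf{expression} is a formula built from finitely many inputs $f_i\in I^2$, using integer linear combinations and the operation $*$. Its values lie in $I^2$.

We extend functions on $Q$ to be constant along rays, and a prime denotes $\partial_\theta$. We write $G\sim gw^b$ if $G\equiv gw^b$ modulo $I^{b+1}$, where $g$ is a function on $Q$. Let $J$ be the rotation by a right angle and $n:=u/|u|$. Then $n'=Jn$ and $Jn'=-n$.

\begin{lemma}\label{lem:taylor}
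If $V\sim vw^a$ and $G\sim gw^b$, with $a,b\geq2$, then
\[ V*G\equiv V\cdot\nabla G\mod I^{2a+b-2},\qquad V*G\sim b\,(v\cdot n)\,g\,w^{a+b-1}. \]
\end{lemma}

\begin{proof}
The first formula is Taylor's theorem, since second derivatives of $G$ lie in $I^{b-2}$. The second follows, because $\nabla G\sim b\,g\,n\,w^{b-1}$ and $2a+b-2\geq a+b$.
\end{proof}

Fix inputs $f_0,\dots,f_d$, with $f_i\sim y_iw^2$. In this subsection and the next we abbreviate $f:=f_0$ and $y:=y_0$. Let $G\sim gw^b$ and $G_1\sim g_1w^a$ be expressions. We need four constructions.

\smallskip
\emph{Gradient.} The pair $\nabla_{G_1}G:=\big((G_1,0)*G,\ (0,G_1)*G\big)$ satisfies
\[ \nabla_{G_1}G\sim b\,g_1g\,n\,w^{a+b-1}. \]

\emph{Product.} Applying the lemma once more,
\begin{equation}\label{eq:product}
(\nabla_{G_1}f)*G\sim 2b\,y\,g_1g\,w^{a+b}.
\end{equation}

\emph{Derivative.} Let $Z:=J\nabla_ff$. Then $Z=2y^2n'w^3+Z_4w^4$, for a smooth pair $Z_4$. Set $\lambda:=(Z_4\cdot n)|_Q$, which depends on $f$ but not on $G$. By the first formula of the lemma, $Z*G\equiv Z\cdot\nabla G$ modulo $I^{b+4}$. Since $n'\cdot\nabla=|u|^{-1}\partial_\theta$ preserves every power of $I$, we obtain
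\begin{equation}\label{eq:derivative}
Z*G\sim(2y^2g'+b\lambda g)\,w^{b+3}.
\end{equation}

\emph{Curvature.} Apply \eqref{eq:derivative} to the two entries of $\nabla_ff\sim2y^2n\,w^3$. This gives
\[ Z*\nabla_ff\sim(4y^4n'+\mu n)\,w^6 \]
for some function $\mu$. The pair $V:=-J(Z*\nabla_ff)$ then satisfies $V\sim(4y^4n-\mu n')w^6$, and so
\begin{equation}\label{eq:curvature}
V*f\sim8y^5w^7.
\end{equation}

\begin{remark}\label{rem:curvature}
Starting from $f$, products give the leading terms $y^kw^{k+1}$, with $k$ odd. All of them are compatible with rescaling $w$. In \eqref{eq:curvature} the two exponents differ by 2 instead, because of the factor $n'$, that is, the curvature of $Q$. As a result, different powers of $y$ can occur in the same order of $w$, and they can be set equal.
\end{remark}

\subsection{Polynomials as leading terms}

\begin{lemma}\label{lem:poly}
For every even $P\in\Z[y_0,\dots,y_d,y_0',\dots,y_d']$ there are integers $c\neq0$ and $m\geq1$, an even integer $b$, and an expression $G$ such that, for all inputs,
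\[ G\sim c\,y^mP\,w^b. \]
\end{lemma}

\begin{proof}
Consider functions $g$ on $Q$ which depend on the inputs. Let $\CC_b$ be the set of those for which some expression satisfies $G\sim cgw^b$ for all inputs, with $c$ a non-zero integer. It is a vector space over $\mathbb{Q}$. We have $y_i\in\CC_2$, and $y^5\in\CC_7$ by \eqref{eq:curvature}. By \eqref{eq:product},
\begin{equation}\label{eq:mult}
g_1\in\CC_a,\ g\in\CC_b\quad\Longrightarrow\quad y\,g_1g\in\CC_{a+b}.
\end{equation}
If $g\in\CC_b$, then \eqref{eq:derivative} and \eqref{eq:mult} show that $\CC_{b+5}$ contains
\[ 2y^2(2y^2g'+b\lambda g)-b\,yg\,(2y^2y'+2\lambda y)=2y^3(2yg'-b\,gy'). \]
Taking $g=y^5$ and $g=y_i$, we get
\[ y^8y'\in\CC_{12},\qquad y^3W_i\in\CC_7,\qquad\text{where }W_i:=yy_i'-y_iy'. \]

We have $yy_i'=W_i+y_iy'$. So after multiplying $P$ by an even power of $y$, we may assume that it is an integer combination of monomials $\nu$ in the $y_i$, $y'$ and the $W_i$. Each $\nu$ has even degree, where $W_i$ is given degree 2. The elements $y_i$, $y^8y'$ and $y^3W_i$ have odd degree, and the operation \eqref{eq:mult} preserves odd degree. Hence for each $\nu$ we have $y^{m_\nu}\nu\in\CC_{b_\nu}$, for some $b_\nu$ and some odd $m_\nu$.

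It remains to make the pairs $(m_\nu,b_\nu)$ equal. Applying \eqref{eq:mult} with $g_1=y$ adds $(2,2)$ to such a pair, and applying it with $g_1=y^5$ adds $(6,7)$. Choose an odd integer $s$ larger than all $b_\nu-m_\nu$. Using the second move, arrange that $b_\nu-m_\nu=s$ for every $\nu$. Using the first, arrange that all $m_\nu$ equal one odd integer $m$. Then $y^mP\in\CC_{m+s}$, and $m+s$ is even.
\end{proof}

We must be able to require that a leading term vanishes, with no condition on the higher order terms. For this we use one further input $f_*$. Define expressions $K_b$, for even $b\geq2$, by
\[ K_2:=f_*,\qquad K_{b+2}:=(\nabla_{f_*}f_*)*K_b. \]
By Lemma \ref{lem:taylor}, $K_b\in I^b$. If $f_*=w^2$, the coefficient of $w^b$ is a positive constant.

\begin{lemma}\label{lem:slack}
If $G=V*K_b$, with $V$ having entries in $I^2$, then $G\in I^{b+1}$. Conversely, if $f_*=w^2$, every $G\in I^{b+1}$ has this form. One can choose $V$ to depend smoothly on $G$, with $V=0$ for $G=0$.
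\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:taylor}. For the second, set
\[ \zeta_G:=w\left(\frac{K_b+G}{w^b}\right)^{1/b}. \]
Then $(\theta,\zeta_G)$ are coordinates near $Q$, and $\zeta_G\equiv\zeta_0$ modulo $I^2$. So the germ
\[ \id+V:=(\theta,\zeta_0)^{-1}\circ(\theta,\zeta_G) \]
belongs to $\D$. It pulls $K_b=\zeta_0^b$ back to $\zeta_G^b=K_b+G$.
\end{proof}

\subsection{The system}

From now on $y$ denotes the tuple $(y_0,\dots,y_d)$.

\begin{proposition}\label{prop:system}
Given even polynomials $P_1,\dots,P_r$, there is a system of holonomy equations, with distinguished generators $h_0,\dots,h_d\in F$, which has the following properties.
\begin{enumerate}[(i)]
\item For a solution $\rho$, define $y(\rho)$ by $(h_i-1)\cdot u_1\sim y_i(\rho)w^2$. Then $y(\rho)\in\Sol(P)$.
\item For each $y\in\Sol(P)$ there is a solution $\rho_y$ with $y(\rho_y)=y$. Its Taylor series depends continuously on $y$, and smooth paths in $\Sol(P)$ give smooth paths of solutions.
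\item A smooth path of solutions joins $\rho_0$ to the trivial solution.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:poly}, choose expressions $G_l\sim c_l\,y_0^{m_l}P_l\,w^{b_l}$ in the inputs $f_0,\dots,f_d$, with $b_l$ even. Let $F$ be freely generated by $h_0,\dots,h_d,h_*$, by $s_1,\dots,s_r$, and by one generator for each occurrence of $*$ in the expressions $G_l$ and $K_{b_l}$.

To each subexpression $G$ we attach, inductively, an element $[G]$ of the free module. For the inputs we set $[f_i]:=(h_i-1)a_1$, including $i=*$. We extend this to integer linear combinations by linearity. For an occurrence $V*G$, with generator $g$, we set $[V*G]:=(g-1)[G]$, and we impose the equations
\begin{equation}\label{eq:define}
(g-1)a_1=[V_1],\qquad(g-1)a_2=[V_2].
\end{equation}
Finally, we impose
\begin{equation}\label{eq:final}
[G_l]=(s_l-1)[K_{b_l}],\qquad l=1,\dots,r.
\end{equation}
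All coefficients lie in the augmentation ideal.

Let $\rho:F\to\D$ be a homomorphism, and put $f_i:=(h_i-1)\cdot u_1$. By induction, the equations \eqref{eq:define} hold if and only if $\rho(g)^{-1}=\id+V$ at each occurrence of $*$. In that case each $[G]$ is sent to the value of $G$ on these inputs. Then \eqref{eq:final} says that
\[ G_l=K_{b_l}\circ\rho(s_l)^{-1}-K_{b_l}. \]
By Lemma \ref{lem:slack} this forces $G_l\in I^{b_l+1}$. Equivalently, $y_0P_l(y,y')=0$. This proves (i).

Given $y\in\Sol(P)$, set
\[ \rho_y(h_i)^{-1}:=\id+(y_iw^2,0),\qquad\rho_y(h_*)^{-1}:=\id+(w^2,0). \]
Define the $\rho_y(g)$ by \eqref{eq:define}, and the $\rho_y(s_l)$ by Lemma \ref{lem:slack}. This proves (ii). For $y=0$ the $G_l$ vanish identically and $\rho_0(s_l)=\id$. So \eqref{eq:final} continues to hold if we replace $f_*=w^2$ by $tw^2$, with $t\in[0,1]$, and recompute the $\rho(g)$. This proves (iii).
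\end{proof}

\section{Universality, examples and applications}\label{sec:examples}

We can now combine the two previous sections.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take the system of Proposition \ref{prop:system} and its jet $\tau$, which is of compact type by Lemma \ref{lem:compact}. Define
\[ \Phi(\pi):=y(\rho_\pi),\qquad\Sigma(y):=\pi_{\rho_y}. \]
The functions $y_i(\rho)$ depend only on $\rho(h_i)$ modulo $I^3$. So Proposition \ref{prop:extract} shows that $\Phi$ is continuous, that $\Phi\circ\Sigma=\id$, and that $\Phi$ vanishes on linearizable germs. Regularity is Lemma \ref{lem:regular}. The claims about $\Sigma$ follow from Propositions \ref{prop:realize} and \ref{prop:system}.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $d=0$ and $P=y_0^2-1$. Then $\Sol(P)$ consists of the three constants $0$, $1$ and $-1$. So $\Phi$ is constant along continuous paths. It equals $1$ at $\pi:=\Sigma(1)$, and it equals $0$ at every linearizable germ. Let $M$ be a neighborhood of $S$ on which $\pi$ is defined and regular.
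\end{proof}

The manifold $M$ has dimension 14. We have not tried to lower it.

\subsection{Topology of the space of germs}

\begin{proof}[Proof of Corollary \ref{cor:three} (i) and (ii)]
In both cases we include the polynomial $y_0^2-1$. Then $\mathcal{U}:=\Phi^{-1}\{y_0=1\}$ is open and closed, and it contains no linearizable germ.

For (i), add $y_1^2+y_2^2-1$. The winding number of $y_1+iy_2$ is locally constant on $\mathcal{U}$, and it takes every integer value.

For (ii), let $\Delta$ be a simplicial complex on the vertices $1,\dots,d$, realized in the standard simplex. Add the polynomial $y_1^2+\dots+y_d^2-1$, and also $\prod_{i\in\sigma}y_i^2$ for each set $\sigma$ of vertices which is not a face. Evaluating $(y_1^2,\dots,y_d^2)$ at $\theta=0$ gives a continuous map $\mathcal{U}\to\Delta$. It has the continuous section $x\mapsto\Sigma(1,\sqrt{x_1},\dots,\sqrt{x_d})$.
\end{proof}

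\subsection{Undecidability}

\begin{proof}[Proof of Corollary \ref{cor:three} (iii)]
Let $A$ have $e$ variables, and let $D\geq\deg A$ be even. We use unknowns $y_0$ and $k_j,c_j,s_j$, for $1\leq j\leq e$, and the even polynomials
\begin{gather*}
y_0y_0',\qquad y_0k_j',\qquad y_0c_j'+k_js_j,\qquad y_0s_j'-k_jc_j,\\
c_j^2+s_j^2-(1-y_0^2)^2,\qquad(1-y_0^2)\,y_0^D\,A(k/y_0).
\end{gather*}
For every solution $(y_0^3)'=0$, so $y_0$ is constant. Let $\pi_A:=\Sigma(1,0,\dots,0)$.

Suppose that a continuous path joins $\pi_A$ to a linearizable germ. Its image under $\Phi$ contains a solution with $y_0=1/2$. For this solution each $k_j$ is constant, and $z_j:=c_j+is_j$ is a non-zero periodic solution of $z_j'=i(k_j/y_0)z_j$. So $k/y_0\in\Z^e$, and the last equation gives $A(k/y_0)=0$.

Conversely, let $A(a)=0$ with $a\in\Z^e$. First move $k$ linearly from $0$ to $a$, keeping $y_0=1$ and $z=0$. Next follow the path
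\[ y_0=t,\qquad k=ta,\qquad z_j=(1-t^2)e^{ia_j\theta}, \]
as $t$ decreases from $1$ to $0$. Finally scale $z$ to $0$, keeping $y_0=0$. After reparametrization this is a smooth path in $\Sol(P)$ ending at $0$. By Theorem \ref{thm:two}(ii), a smooth path joins $\pi_A$ to the local model.

By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether an integer polynomial has an integer zero.
\end{proof}

\section{A deformation theorem}\label{sec:positive}

In this section we prove Theorem \ref{thm:four}. We add Casimir functions which kill the second cohomology of the target fibers, and then use the following result. Its last clause is stated in \cite{Mar14} in the comments following Theorem 2.

\begin{theorem}[Rigidity {\cite[Theorem 2(b)]{Mar14}}]\label{thm:rigid}
Let $(M,\pi)$ be integrable by a groupoid whose fibers are compact and have $H^2=0$, and let $S$ be a compact Poisson submanifold. Every Poisson structure with first order jet $J^1_S\pi$ is isomorphic to $\pi$ around $S$, by a diffeomorphism which agrees with the identity to first order along $S$.
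\end{theorem}

By \cite[Corollary 8.9]{FM}, the hypothesis holds on a neighborhood of $S$ as soon as $T^*_SM$ is integrable by a compact groupoid whose target fibers have $H^2=0$.

\begin{proof}[Proof of Theorem \ref{thm:four}]
Replace $M$ by a tubular neighborhood of $S$. The jet of $\pi$ is of compact type, so it has a local model $\pi^{\mathrm{lin}}$ with $J^1_S\pi^{\mathrm{lin}}=J^1_S\pi$.

Choose closed 2-forms $\eta_1,\dots,\eta_k$ on $M$, with integral periods, whose pullbacks by the source map give a basis of $H^2(L)$. The target map of $\G_S$ is a fiber bundle over a connected base. So the same is true for every target fiber, and every target fiber has $H^1=0$.

For small $v\in\R^k$, let $\pi^v$ be the gauge transform of $\pi$ by $\sum_iv_i\eta_i$. It has the same leaves as $\pi$, and this form is added to their symplectic forms. The structures $\pi^v$ on the slices $M\times\{v\}$ define a Poisson structure $\pi_+$ near $S=S\times\{0\}$ in
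\[ M_+:=M\times\R^k. \]
Define $\pi^{\mathrm{lin}}_+$ in the same way from $\pi^{\mathrm{lin}}$. Gauge transformations act pointwise, so $J^1_S\pi_+=J^1_S\pi_+^{\mathrm{lin}}$.

Up to sign, $(\eta_1,\dots,\eta_k)$ is the curvature of a principal $\T^k$-bundle over $M$. Denote its restriction to $S$ by $\PP$. The structure $\pi_+$ is the local model of principal type over $(M,\pi)$ defined by this bundle \cite[Section 9.5]{FM}. Hence
\[ T^*_SM_+\simeq T^*_SM\times_{TS}(T\PP/\T^k). \]
This algebroid is integrated by the compact groupoid $\G_S\times_{S\times S}\big((\PP\times\PP)/\T^k\big)$. Its target fibers are the torus bundles $\src^*\PP\to\tgt^{-1}(x)$.

We claim that these bundles have $H^2=0$. In their Leray--Serre spectral sequence, $E_2^{1,1}=H^1(L)\otimes\R^k=0$. The differential $E_2^{0,1}=\R^k\to E_2^{2,0}=H^2(L)$ is an isomorphism, by the choice of the $\eta_i$. It follows that the differential $E_2^{0,2}=\wedge^2\R^k\to E_2^{2,1}=H^2(L)\otimes\R^k$ is injective. This proves the claim.

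Theorem \ref{thm:rigid} now gives a Poisson diffeomorphism $\phi$ from $\pi_+^{\mathrm{lin}}$ to $\pi_+$, defined around $S$, which is the identity to first order along $S$. So near $S$ the submanifold $\phi(M\times\{0\})$ is the graph of a map $\sigma:M\to\R^k$ with components in $I_S^2$. This graph is a Poisson submanifold of $\pi_+$. The leaves of $\pi_+$ are products of leaves of $\pi$ with points of $\R^k$, so $\sigma$ is constant on the leaves of $\pi$ near $S$.

Therefore the graph of $t\sigma$ is also a Poisson submanifold, for every $t\in[0,1]$. Projecting it to $M$ gives a smooth path of Poisson structures
\[ \pi_t|_x=\pi^{t\sigma(x)}|_x. \]
This path starts at $\pi$. Its first order jet along $S$ is constant, because $\sigma$ has components in $I_S^2$. Its endpoint is isomorphic to $\pi^{\mathrm{lin}}$, via $\phi$ followed by the projection, and this isomorphism fixes $S$.
\end{proof}

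\begin{example}
Consider again $M=X\times U$, with leafwise forms $\omega+u_1\eta_1+u_2\eta_2$, and $S=X\times Q$. Assume now that $X$ is closed and simply connected, and that the integral classes $[\eta_1]$ and $[\eta_2]$ are linearly independent. The target fibers of the groupoid of Lemma \ref{lem:compact} are copies of $\PP$. We have $H^1(\PP)=0$, and $H^2(X)\to H^2(\PP)$ is onto. So every germ with this first order jet deforms to a linearizable one. In Proposition \ref{prop:leaf} the two classes are also independent, so it is the fundamental group of the leaf that makes Theorem \ref{thm:one} possible.
\end{example}

\end{document}
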